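\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=true, citecolor=blue, linkcolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}

\def\R{\mathbb R}
\def\H{\mathcal H}
\def\cC{\mathcal C}
\def\cN{\mathcal N}
\def\p{\partial}
\def\inter{\mathrm{int}}
\def\up{\uparrow}
\def\dn{\downarrow}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\WF}{WF}
\DeclareMathOperator{\re}{Re}
\newcommand{\pair}[1]{\left\langle #1 \right\rangle}
\newcommand{\norm}[1]{\left\| #1 \right\|}

\title[Outgoing test waves and time reversal]
{Outgoing test waves and the convergence of time reversal in Photoacoustic tomography}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a simpler proof of a theorem of Chervova and Oksanen: their time reversal method,
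with data on a part of a reflecting boundary, converges exponentially under a visibility
condition. The proof pairs the unknown wave with free waves that leave the domain through the
detector. Singularities are propagated only on a manifold without boundary, and neither the
microlocal theory of boundary value problems nor Tataru's unique continuation theorem is needed
for the exponential convergence.
\end{abstract}
\maketitle

\section{Introduction}

In Photoacoustic tomography (PAT) a light pulse creates a pressure distribution inside a
specimen, and detectors outside the specimen record the resulting sound. An array of detectors
reflects the sound that it records. The pressure is therefore modelled by a solution $v$ of the
wave equation with the Neumann boundary condition on a domain $M$, and the array by an open set
$\Gamma \subset \p M$. After an even extension in time, the imaging problem reads:
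\begin{itemize}
\item[(P)] Find the state of $v$ at $t=0$, known to be supported in a compact set $K$,
from the values of $v$ on $(-T,T) \times \Gamma$.
\end{itemize}

Chervova and Oksanen \cite{CO} solved (P) by a time reversal iteration. They proved that it
converges when $K$ is within distance $T$ of $\Gamma$. Their main theorem says that the
convergence is exponential when every geodesic through $K$ reaches $\Gamma$ transversally in
time less than $T$, in at least one direction.

In this paper we give a simpler proof of the main theorem, and obtain the first result along
the way. The difficulty is to bound the energy of a wave $u$ by $\p_t u$ and $\p_\nu u$ on
$\Gamma$, with no loss of derivatives. We do not analyse $u$ near the boundary at all. Instead,
we extend $M$ and pair $u$, by Green's identity, with a free wave whose singularities form a
narrow beam from $K$ out through $\Gamma$. It then suffices to know that the first derivatives
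of the free wave are square integrable on $\Gamma$. As the beam is narrow and transversal, this
follows from one integration by parts and Plancherel's theorem.

\subsection{Previous literature}

The iteration in \cite{CO} is a back and forth nudging method, see \cite{AB, Haine, RTW}.
Related methods for a closed cavity \cite{AM, NK} rest on the geometric control theory of
Bardos, Lebeau and Rauch \cite{BLR}.

The proof in \cite{CO} starts from the microlocal regularity theorem at the boundary
\cite[Th.~2.1]{BLR}. It carries microlocal $H^1$ regularity from there to $K$ by means of
tangential pseudodifferential operators, a microlocal parametrix, commutators and interior
propagation of singularities. The proof is completed with Tataru's theorem \cite{Tataru} and
elliptic unique continuation. Of these tools we keep only two textbook results: interior
propagation of the $C^\infty$ wave front set, and elliptic unique continuation. The only estimate
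that we need at the boundary, apart from the energy identity, is Lemma \ref{lem_trace}.

Another known route to stability is to show that the measurement is an elliptic Fourier integral
operator, see \cite{SU} for a transparent boundary and \cite{Palacios, SY} for a reflecting one.
The last two works construct the reflected waves by geometric optics, and assume that the
observed boundary is strictly convex. We need no parametrix, no reflected waves and no convexity.

Several of the ideas below are borrowed. Letting waves escape into a larger domain is the method
of Russell \cite{Russell} and Littman \cite{Littman} in boundary control, and Lemma \ref{lem_beam}
can be viewed as a dual form of it, applied to one beam at a time. The integration by parts in
Lemma \ref{lem_trace} is Rellich's identity, familiar from the study of hidden regularity
\cite{LLT}. Lemma \ref{lem_nudge} condenses computations in \cite{CO}, see also \cite{Haine}.
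It shows that the error evolves as in a Landweber iteration; see \cite{SY2} for such iterations
in PAT. The compactness argument and the reduction to an eigenfunction in Lemma \ref{lem_inj}
come from \cite{BLR}, and were used in PAT in \cite{Palacios}. Our contribution is the proof of
the high frequency estimate by Lemmas \ref{lem_trace} and \ref{lem_beam}.

\section{Statement of the results}

We work in the setting of \cite{CO}. Thus $(M,g)$ is a smooth unbounded Riemannian manifold with
boundary, of dimension $n$, which is understood to be connected and complete. Given a smooth
weight $\mu > 0$, put $\Delta u = \mu^{-1} \Div (\mu \nabla u)$ and $\Box = \p_t^2 - \Delta$, and
let $\p_\nu$ be the outward normal derivative. Integrals over $M$ and $\p M$ use the Riemannian
measures multiplied by $\mu$. Functions may be complex valued, and a norm of a function without a
subscript is an $L^2$ norm. We write $U(t) = (u(t), \p_t u(t))$ for the state of $u$, and
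similarly with other letters.

For compact $K \subset M$, let $\H(K)$ consist of the pairs in $H^1(M) \times L^2(M)$ supported
in $K$. By the Poincar\'e inequality, it is a Hilbert space for the energy inner product
$$
\pair{(u_0,u_1), (w_0,w_1)}_* = \int_M \pair{\nabla u_0, \nabla \overline w_0} + u_1 \overline w_1.
$$
We have dropped an immaterial factor $1/2$. The orthogonal projection onto $\H(K)$ is denoted by
$P_K$, and $K_\epsilon = \{x \in M;\ d(x,K) \le \epsilon\}$.

Let $K \subset M^\inter$ be compact, $V_0 \in \H(K)$, and let $v$ be the \emph{Neumann wave}
\begin{equation}
\label{eq_neumann}
\Box v = 0 \ \text{ in } \R \times M, \qquad
\p_\nu v = 0 \ \text{ on } \R \times \p M, \qquad V(0) = V_0.
\end{equation}
It is measured on $(-T,T) \times \Gamma$, where $\Gamma \subset \p M$ is open. Fix a cut off
function $0 \le \chi_0 \in C_0^\infty(\p M)$ with $\{\chi_0 > 0\} = \Gamma$, see
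Remark \ref{rem_cutoff}. The measurement drives the problem
\begin{equation}
\label{eq_nudge}
\Box u = 0 \ \text{ in } M, \qquad
\p_\nu u + \chi \p_t u = \chi \p_t v \ \text{ on } \p M,
\end{equation}
in which $\chi = \chi_0$ when we solve forward in time and $\chi = -\chi_0$ when we solve
backward. Starting from a state $U_0$ at time $0$, solve (\ref{eq_nudge}) until time $\pm T$, and
then from the state reached there back to time $0$. Call the resulting state $N^\pm(U_0)$, and set
$N = (N^+ + N^-)/2$. The following are Theorems 1 and 2 of \cite{CO}.

\begin{theorem}
\label{th_unstable}
If $d(x,\Gamma) \le T$ for all $x \in K$, then $(P_K N)^j(0) \to V_0$ as $j \to \infty$, for
every $V_0 \in \H(K)$.
\end{theorem}

The main theorem assumes the visibility condition:
\begin{itemize}
\item[(VC)] Each unit speed geodesic $\gamma$ with $\gamma(0) \in K$ meets $\Gamma$ transversally
at some time $t_0 \in (-T,T)$, and stays in $M^\inter$ at the times strictly between $0$ and $t_0$.
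\end{itemize}

\begin{theorem}
\label{th_stable}
If (VC) holds, then there is a linear operator $R$ on $\H(K)$, of norm less than one, such that
\begin{equation}
\label{eq_error}
(P_K N)^j(0) = V_0 - R^j V_0, \qquad V_0 \in \H(K), \quad j = 1, 2, \dots.
\end{equation}
\end{theorem}

\begin{remark}
\label{rem_cutoff}
The condition on $\chi_0$ is written as $\supp(\chi_0) = \overline \Gamma$ in \cite{CO}.
Theorem \ref{th_unstable} covers this wording, since $\{\chi_0 > 0\}$ and $\Gamma$ then have the
same distance function. For Theorem \ref{th_stable} it has to include $\chi_0 > 0$ on $\Gamma$.
The positivity is used in the proof of \cite[Lem.~8]{CO}, and we show in the appendix that the
conclusion can fail if $\chi_0$ has a single zero in $\Gamma$.
\end{remark}

\section{Energy identity and the nudging error}

The wave $v$ solves (\ref{eq_nudge}) for both signs of $\chi$. Hence every solution of
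(\ref{eq_nudge}) is the sum of $v$ and a solution of
\begin{equation}
\label{eq_damped}
\Box u = 0 \ \text{ in } M, \qquad \p_\nu u + \chi \p_t u = 0 \ \text{ on } \p M.
\end{equation}
We use the following standard facts, recalled in the appendix. With the above choice of signs,
(\ref{eq_damped}) is well-posed in $H^1(M) \times L^2(M)$, supports propagate at most with unit
speed, and $\sqrt{\chi_0}\, \p_t u$ is square integrable on the boundary. Moreover, Green's
identity
\begin{equation}
\label{eq_green}
\pair{U, W}_* \Big|_{t=a}^{t=b}
= \int_a^b \!\! \int_M (\Box u\, \p_t \overline w + \p_t u\, \Box \overline w)
+ \int_a^b \!\! \int_{\p M} (\p_\nu u\, \p_t \overline w + \p_t u\, \p_\nu \overline w)
\end{equation}
holds if each of $u$ and $w$ has compact spatial support, and either solves (\ref{eq_damped}) or
is smooth with normal derivative supported over $\Gamma$.

From now on, $u$ denotes the function on $(-T,T) \times M$ obtained by solving (\ref{eq_damped})
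forward and backward from $U(0) = U_0 \in \H(K)$, and
$$
E : \H(K) \to L^2((-T,T) \times \p M), \qquad E U_0 = \sqrt{\chi_0}\, \p_t u.
$$
Clearly $E U_0 = 0$ exactly when $u$ is a Neumann wave. All our waves vanish near $\p M$ for small
$|t|$, so by uniqueness
\begin{equation}
\label{eq_kernel}
\ker E = \{V_0 \in \H(K);\ \text{the Neumann wave $v$ vanishes on } (-T,T) \times \Gamma\}.
\end{equation}

\begin{lemma}
\label{lem_nudge}
The identity (\ref{eq_error}) holds with $R = 1 - E^* E$, and $0 \le R \le 1$.
\end{lemma}
\begin{proof}
Let $S_\up$ and $S_\dn$ be the forward and backward solution operators of (\ref{eq_damped}) over
time $T$, and define $R = P_K (S_\dn S_\up + S_\up S_\dn)/2$ on $\H(K)$. Subtracting $v$ from the
solutions of (\ref{eq_nudge}) gives $P_K N(U_0) - V_0 = R(U_0 - V_0)$, and (\ref{eq_error})
follows by induction.

For two solutions of (\ref{eq_damped}) with opposite signs of $\chi$, the right-hand side of
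(\ref{eq_green}) vanishes. Thus $S_\up$ and $S_\dn$ are adjoint to each other. Using also
(\ref{eq_green}) with $w = u$ on $(0,T)$ and on $(-T,0)$, we get
$$
\pair{R U_0, U_0}_* = \tfrac 12 \norm{S_\up U_0}_*^2 + \tfrac 12 \norm{S_\dn U_0}_*^2
= \norm{U_0}_*^2 - \norm{E U_0}^2.
$$
This gives $0 \le R \le 1$ and, by polarization, $R = 1 - E^*E$.
\end{proof}

\section{The unstable case}

This section is not used in the proof of Theorem \ref{th_stable}. It relies on Tataru's theorem
\cite{Tataru}, in the form \cite[Th.~3.16]{KKL}: a smooth solution of $\Box w = 0$ on
$(-T,T) \times M$ with $w = \p_\nu w = 0$ on $(-T,T) \times \Gamma$ vanishes where
$d(x,\Gamma) + |t| < T$.

\begin{proof}[Proof of Theorem \ref{th_unstable}]
By Lemma \ref{lem_nudge} and the spectral theorem, $R^j$ converges strongly to the orthogonal
projection onto $\ker(1-R) = \ker E$. Let $V_0 \in \ker E$. The mollifications of $v$ in time are
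Neumann waves, and they are smooth by elliptic regularity. By (\ref{eq_kernel}), Tataru's theorem
applies to them on slightly shorter time intervals. In the limit we obtain $V_0 = 0$ where
$d(\cdot,\Gamma) < T$. The set where $d(\cdot,\Gamma) = T$ has measure zero, since
$|\nabla d(\cdot,\Gamma)| = 1$ almost everywhere, whereas the gradient of a Lipschitz function
vanishes almost everywhere on a level set. Hence $V_0 = 0$.
\end{proof}

\section{The stable case}

We assume (VC). By Lemma \ref{lem_nudge}, our task is to bound $E$ from below.

Attach an outer collar to $M$ and extend $g$ and $\mu$ smoothly, so that $M$ becomes a closed
subset of a manifold $X$ without boundary. The waves $u$ and the geodesics in (VC) stay in the
compact set $K_T$. We may thus change $g$ outside a neighbourhood of $K_T$, and do it so that
$X$ is complete.

A \emph{ray} is a null bicharacteristic of $\Box$ in $T^*(\R \times X)$, that is, a curve
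$t \mapsto (t, \gamma(t); \tau, -\tau \dot\gamma(t))$ where $\gamma$ is a unit speed geodesic,
$\tau \ne 0$ is a constant, and $g$ identifies vectors with covectors. We use propagation of
singularities in the following form.
\begin{itemize}
\item[(PS)] If $\Box \phi = F$ on $\R \times X$ and $\phi = 0$ for $t < -T$, then each point of
$\WF(\phi)$ is in $\WF(F)$, or on a ray that meets $\WF(F)$ at an earlier time.
\end{itemize}
Indeed, outside $\WF(F)$ the set $\WF(\phi)$ consists of characteristic points and is invariant
along rays \cite[Th.~8.3.1 and 26.1.1]{Hormander}, and it is empty for $t < -T$.

We begin with a trace estimate. Let $(y,s)$ be boundary normal coordinates on $X$, so that
$M = \{s \ge 0\}$ and $g = ds^2 + g_{ab}\, dy^a dy^b$. Let $(\tau,\eta,\sigma)$ be dual to
$(t,y,s)$, and write $|\eta|$ for the Euclidean norm. For $0 < \kappa < 1$, let $\Pi$ be the
Fourier multiplier given by the indicator function of the cone $\{|\eta| \ge \kappa |\tau|\}$.

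\begin{lemma}
\label{lem_trace}
Let $O$ be open and relatively compact in the chart $(t,y,s)$, and suppose that
$g^{ab} \eta_a \eta_b \le \kappa^{-1} |\eta|^2$ on $O$. Then for all $w \in C_0^\infty(O)$,
$$
\norm{\p_t w|_{s=0}} + \norm{\p_s w|_{s=0}}
\le C \left( \norm{w}_{H^1} + \norm{\Box w} + \norm{\Pi w}_{H^2} \right).
$$
\end{lemma}
\begin{proof}
Put $e(s) = \int (|\p_s w|^2 + |\p_t w|^2 - g^{ab} \p_a w\, \p_b \overline w)\, dt dy$.
Integration by parts in $(t,y)$ gives
$$
e'(s) = 2 \re \int \left[ \p_s^2 w - \p_t^2 w + \p_b (g^{ab} \p_a w) \right] \p_s \overline w\, dt dy
- \int (\p_s g^{ab})\, \p_a w\, \p_b \overline w\, dt dy.
$$
The bracket equals $-\Box w$ up to first order terms. Integrating over $s > 0$, we get
$e(0) \le C (\norm{w}_{H^1}^2 + \norm{\Box w}^2)$. As $\Pi$ acts only in $(t,y)$, Plancherel's
theorem on the plane $s = 0$ gives
$\norm{\nabla_y w}^2 \le \kappa^2 \norm{\p_t w}^2 + \norm{\nabla_y \Pi w}^2$. Hence, with all the
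norms taken on this plane,
$$
\norm{\p_s w}^2 + (1 - \kappa) \norm{\p_t w}^2 \le e(0) + \kappa^{-1} \norm{\nabla_y \Pi w}^2.
$$
The last term is at most $C \norm{\Pi w}_{H^2(\R^{1+n})}^2$ by the Sobolev trace theorem.
\end{proof}

In the next lemma we fix $x \in K$ and a chart near $x$, and use it to regard a neighbourhood of
$(0,x)$ as a subset of $\R^{1+n}$.

\begin{lemma}
\label{lem_beam}
For each $\zeta \in \R^{1+n} \setminus 0$ there are a closed conic neighbourhood $\cC$ of $\zeta$
and a compact neighbourhood $Q \subset (-T,T) \times M^\inter$ of $(0,x)$ such that for every real
$\rho \in C_0^\infty(Q)$,
$$
\| \widehat{\rho\, \p_t u} \|_{L^2(\cC)} \le C_\rho \left( \norm{E U_0} + \norm{u} \right),
\qquad U_0 \in \H(K).
$$
\end{lemma}
\begin{proof}
Suppose first that $(0,x;\zeta)$ lies on a ray.

\emph{The beam.} By (VC), the ray meets the boundary transversally at a point $(t_0,y_0)$ with
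$y_0 \in \Gamma$. Reversing time if necessary, we have $0 < t_0 < T$. Take boundary normal
coordinates with $g_{ab} = \delta_{ab}$ at $y_0$. At time $t_0$ the ray satisfies
$\tau^2 = |\eta|^2 + \sigma^2$ and $\sigma \ne 0$, and so $|\eta| < \kappa |\tau|$ for some
$\kappa \in (0,1)$. Choose a small neighbourhood $O \Subset (0,T) \times X$ of $(t_0,y_0)$ so that
Lemma \ref{lem_trace} applies, and $\chi_0$ has a positive lower bound on
$O \cap (\R \times \p M)$. If $O$ is small enough and $t_1 \in (t_0,T)$ is close to $t_0$, then
the ray, followed from its starting point until time $t_1$,
\begin{itemize}
\item[(i)] meets $\R \times \p M$ only in $O$,
\item[(ii)] satisfies $|\eta| < \kappa |\tau|$ over $\overline O$,
\item[(iii)] ends outside $\R \times M$.
\end{itemize}
These conditions are open and homogeneous. We choose $Q \subset (-T,t_1) \times M^\inter$,
disjoint from $O$, and $\cC$ so that they hold for all the rays starting in $Q \times \cC$.
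Let $Z$ consist of $Q$ and the points of $\R \times M$ that these rays visit until time $t_1$.
By (iii), $Z$ is a compact subset of $(-T,t_1) \times M$. By (i), there is
$\psi \in C_0^\infty((-T,t_1) \times X)$, equal to one near $Z$, such that
$\supp(\psi) \cap (\R \times \p M) \subset O$. Let $\theta \in C_0^\infty(O)$ be equal to one near
this intersection.

\emph{The test wave.} Let $L^2_\cC$ be the Hilbert space of $f \in L^2(\R^{1+n})$ with
$\supp(\hat f) \subset \cC$. For such $f$ put $F = \rho f/m$, where $m\, dx$ is the measure of $M$
in the chart near $x$. Solve $\Box \phi = F$ on $\R \times X$ with $\phi = 0$ for $t < -T$, and set
$w = \psi \phi$. Then
$$
\Box w = F + r, \qquad r = [\Box, \psi] \phi,
$$
and the usual energy estimate bounds $\norm{\theta w}_{H^1}$, $\norm{\Box (\theta w)}$ and
$\norm{r}$ by $C \norm{f}$.

We have $\WF(F) \subset Q \times \cC$, see \cite[Lem.~8.1.7]{Hormander}, and (PS) has two
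consequences. First, $\phi$ is smooth near each point of $(-T,t_1) \times M$ outside $Z$, and so
$r$ is smooth on $\R \times M$. Second, $|\eta| < \kappa |\tau|$ on $\WF(\theta w)$ by (ii). The
Fourier transform of $\theta w$ is therefore rapidly decreasing in the cone
$\{|\eta| \ge \kappa |\tau|\}$, see \cite[Prop.~8.1.3]{Hormander}, and so
$\Pi (\theta w) \in H^2$. Thus the map $f \mapsto (r|_{\R \times M}, \Pi(\theta w))$, which is
continuous from $L^2_\cC$ to $L^2 \times L^2$, takes values in $H^1 \times H^2$. By the closed
graph theorem,
$$
\norm{r}_{H^1(\R \times M)} + \norm{\Pi (\theta w)}_{H^2} \le C \norm{f}.
$$
Now let $\hat f$ have compact support. Then $f$ and $w$ are smooth. As $w = \theta w$ near
$\R \times \p M$, Lemma \ref{lem_trace} gives
$$
\norm{\p_t w}_{L^2(\R \times \p M)} + \norm{\p_\nu w}_{L^2(\R \times \p M)} \le C \norm{f}.
$$

\emph{The pairing.} Add the identities (\ref{eq_green}) for $(-T,0)$ and $(0,T)$. Since $w$
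vanishes near $t = \pm T$, we get, after moving a time derivative from $u$ to $r$,
$$
\int_{\R^{1+n}} \rho\, \p_t u\, \overline f\, dt dx
= \int_{-T}^T \int_M u\, \p_t \overline r
- \int_{-T}^T \int_{\p M} (\p_\nu u\, \p_t \overline w + \p_t u\, \p_\nu \overline w).
$$
The last integrand is supported in $O$, where $|\p_t u| + |\p_\nu u| \le C |E U_0|$. Hence the
right-hand side is bounded by $C \norm{f} (\norm{u} + \norm{E U_0})$. The functions $f$
considered are dense in $L^2_\cC$, and the claim follows from Plancherel's theorem.

If $(0,x;\zeta)$ lies on no ray, choose $Q \times \cC$ free of characteristic points. By (PS),
$\phi$ is then smooth outside $Q$. The same argument applies with
$\psi \in C_0^\infty((-T,T) \times M^\inter)$ equal to one near $Q$, and there are no boundary
terms.
\end{proof}

\begin{lemma}
\label{lem_compact}
If $U_k \to 0$ weakly in $\H(K)$ and $\norm{E U_k} \to 0$, then $\norm{U_k}_* \to 0$.
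In particular, $\ker E$ is finite dimensional.
\end{lemma}
\begin{proof}
For each $x \in K$, finitely many of the cones in Lemma \ref{lem_beam} cover $\R^{1+n}$. Take
$\rho$ supported in all the corresponding sets $Q$ and equal to one near $(0,x)$. This bounds
$\p_t u$ in $L^2$ near $(0,x)$. As $K$ is compact, for small $\epsilon > 0$ we have
$K_\epsilon \subset M^\inter$ and
$$
\norm{\p_t u}_{L^2((-\epsilon,\epsilon) \times K_\epsilon)} \le C (\norm{E U_0} + \norm{u}).
$$
When $|t| < \epsilon$, the state $U(t)$ is supported in $K_\epsilon$ and has constant energy. Let
$\beta \in C_0^\infty(-\epsilon,\epsilon)$ have integral one. Testing $\Box u = 0$ with
$\beta(t) \overline u$ gives
$$
\norm{U_0}_*^2 = \iint \beta\, (|\nabla u|^2 + |\p_t u|^2)
= \iint (2 \beta\, |\p_t u|^2 + \beta'\, \overline u\, \p_t u)
\le C (\norm{E U_0} + \norm{u})^2.
$$
The map $U_0 \mapsto u$ is bounded into $H^1((-T,T) \times M)$, with spatial supports in $K_T$, and
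so it is compact into $L^2$. This proves the first claim. It follows that $\ker E$ contains no
infinite orthonormal sequence.
\end{proof}

\begin{lemma}
\label{lem_inj}
The map $E$ is injective.
\end{lemma}
\begin{proof}
A transversal first intersection with the boundary persists under small perturbations of the
geodesic. By compactness, (VC) therefore holds with $(K_\epsilon, T - \epsilon)$ in place of
$(K,T)$ for small $\epsilon \ge 0$. Let $\cN_\epsilon$ be the corresponding kernel
(\ref{eq_kernel}). These spaces are finite dimensional by Lemma \ref{lem_compact}, and they
decrease to $\cN_0 = \ker E$ as $\epsilon \to 0$. Hence $\cN_\epsilon = \cN_0$ for some
$\epsilon > 0$.

If $V_0 \in \cN_0$ and $|t| \le \epsilon$, then $V(t) \in \cN_\epsilon = \cN_0$ by finite speed of
propagation. Thus the maps $V_0 \mapsto V(t)$ form a continuous one-parameter group on the finite
dimensional space $\cN_0$. If $\cN_0 \ne 0$, its generator has an eigenvector $V_0 = (v_0,v_1)$.
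Then $v = e^{\lambda t} v_0$, so that $v_1 = \lambda v_0$ and $\Delta v_0 = \lambda^2 v_0$. A solution
of this elliptic equation on the connected manifold $M^\inter$ is zero if it vanishes on a
non-empty open set \cite{Aronszajn}. As $v_0 = 0$ outside $K$, we get the contradiction $V_0 = 0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th_stable}]
Suppose that $\norm{U_k}_* = 1$ and $\norm{E U_k} \to 0$. A subsequence converges weakly, and its
limit is zero by Lemma \ref{lem_inj}. This contradicts Lemma \ref{lem_compact}. Hence
$\norm{E U_0} \ge c \norm{U_0}_*$ on $\H(K)$ for some $c \in (0,1)$. Lemma \ref{lem_nudge} now
gives (\ref{eq_error}) with $0 \le R \le 1 - c^2$.
\end{proof}

\appendix
\section*{Appendix. The direct problem and the cut off function}

\subsection*{The direct problem}
We recall the standard theory of (\ref{eq_damped}). By time reversal it is enough to solve forward
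with $\chi \ge 0$, and $\chi = 0$ gives (\ref{eq_neumann}). Define
$G(u_0,u_1) = (u_1, \Delta u_0)$ in $H^1(M) \times L^2(M)$, on the pairs with $u_0, u_1 \in H^1(M)$,
$\Delta u_0 \in L^2(M)$ and
\begin{equation}
\label{eq_weak}
\int_M \left( \Delta u_0\, \overline h + \pair{\nabla u_0, \nabla \overline h} \right)
+ \int_{\p M} \chi u_1 \overline h = 0, \qquad h \in H^1(M).
\end{equation}
The choice $h = u_1$ shows that $G - 1/2$ is dissipative. The operator $1 - G$ is onto, by the
Lax--Milgram lemma for the form
$\int_M (u_0 \overline h + \pair{\nabla u_0, \nabla \overline h}) + \int_{\p M} \chi u_0 \overline h$.
By the Lumer--Phillips theorem, $G$ is densely defined and generates a semigroup.

For data in the domain of $G$, the solution is $C^1$ in time with values in $H^1$, and $C^2$ with
values in $L^2$. Then (\ref{eq_green}) follows from (\ref{eq_weak}) with $h = \p_t w$, together with
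the corresponding formula for $w$ with $h = \p_t u$. Taking $w = u$ bounds $\sqrt \chi\, \p_t u$ in
$L^2$ by the energy of the data, and (\ref{eq_green}) extends by density. A weak solution of finite
energy with zero data vanishes, because its primitive in time is a solution with the above
regularity and zero data. Finally, let $\omega \ge 0$ be bounded and Lipschitz, with
$\p_t \omega + |\nabla \omega| \le 0$. The choice $h = \omega \p_t u$ shows that
$\int_M \omega (|\nabla u|^2 + |\p_t u|^2)$ does not increase. Taking
$\omega = \min(1, \max(0, d(x,K) - t))$ gives finite speed of propagation.

\subsection*{The cut off function}
We give the example announced in Remark \ref{rem_cutoff}. Let $q \ge 0$ be a smooth convex function
with zero set $[-1,1]$, and let $M = \{x \in \R^2;\ x_2 \ge q(x_1)\}$, with the Euclidean metric and
$\mu = 1$. Let $K$ be the closed disc with centre $(0,1)$ and radius $1/2$. As $M$ is convex and
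contains no line, every line through $K$ meets $\p M$ transversally. By compactness, (VC) holds for
large $T$ and a long bounded arc $\Gamma$ containing the origin. Let $\chi_0$ have support
$\overline \Gamma$, and let the origin be its only zero in $\Gamma$. Consider
$$
z = a(x_1) \left( b(t + x_2) + b(t - x_2) \right), \qquad
a \in C_0^\infty(-\tfrac 14, \tfrac 14), \quad b \in C_0^\infty(\tfrac 34, \tfrac 54),
$$
with $\norm{a} = \norm{b'} = 1$. Then $\p_\nu z = 0$, and the state $U_0$ of $z$ at $t = 0$ is in
$\H(K)$. Let $\supp(a)$ shrink to $\{0\}$, and let $b$ oscillate so fast that
$\norm{a}_{H^2} \norm{b} \to 0$. Then $\norm{U_0}_*^2 \to 2$. Moreover, over the time interval
$(-T,T)$, both $\Box z$ and $\sqrt{\chi_0}\, \p_t z|_{\p M}$ tend to zero in $L^2$. Applying
(\ref{eq_green}) to $u - z$, paired with itself, on $(0,T)$ and on $(-T,0)$, we get
$$
\norm{E U_0}^2 \le \norm{E U_0} \norm{\sqrt{\chi_0}\, \p_t z|_{\p M}}
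+ \norm{\Box z} \norm{\p_t (u - z)} \to 0.
$$
Lemma \ref{lem_nudge} uses only $\chi_0 \ge 0$, and the case $j = 1$ of (\ref{eq_error})
determines $R$. Hence $R = 1 - E^* E$, and this operator has norm one.

\begin{thebibliography}{99}

\bibitem{AM} S.~Acosta and C.~Montalto. Multiwave imaging in an enclosure with variable wave speed.
\emph{Inverse Problems}, 31:065009, 2015.

\bibitem{Aronszajn} N.~Aronszajn. A unique continuation theorem for solutions of elliptic partial
differential equations or inequalities of second order. \emph{J. Math. Pures Appl.}, 36:235--249, 1957.

\bibitem{AB} D.~Auroux and J.~Blum. Back and forth nudging algorithm for data assimilation problems.
\emph{C. R. Math. Acad. Sci. Paris}, 340:873--878, 2005.

\bibitem{BLR} C.~Bardos, G.~Lebeau, and J.~Rauch. Sharp sufficient conditions for the observation,
control, and stabilization of waves from the boundary. \emph{SIAM J. Control Optim.},
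30:1024--1065, 1992.

\bibitem{CO} O.~Chervova and L.~Oksanen. Time reversal method with stabilizing boundary conditions
for photoacoustic tomography. \emph{Inverse Problems}, 32:125004, 2016. arXiv:1605.07817.

\bibitem{Haine} G.~Haine. Recovering the observable part of the initial data of an
infinite-dimensional linear system with skew-adjoint generator. \emph{Math. Control Signals Systems},
26:435--462, 2014.

\bibitem{Hormander} L.~H\"ormander. \emph{The Analysis of Linear Partial Differential Operators},
volumes I and IV. Springer, 1990 and 1985.

\bibitem{KKL} A.~Katchalov, Y.~Kurylev, and M.~Lassas. \emph{Inverse Boundary Spectral Problems}.
Chapman \& Hall/CRC, 2001.

\bibitem{LLT} I.~Lasiecka, J.-L. Lions, and R.~Triggiani. Nonhomogeneous boundary value problems for
second order hyperbolic operators. \emph{J. Math. Pures Appl.}, 65:149--192, 1986.

\bibitem{Littman} W.~Littman. Near optimal time boundary controllability for a class of hyperbolic
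equations. In \emph{Lecture Notes in Control and Inform. Sci.}, volume 97, pages 307--312.
Springer, 1987.

\bibitem{NK} L.~V. Nguyen and L.~A. Kunyansky. A dissipative time reversal technique for
photoacoustic tomography in a cavity. \emph{SIAM J. Imaging Sci.}, 9:748--769, 2016.

\bibitem{Palacios} B.~Palacios. Photoacoustic tomography in attenuating media with partial data.
arXiv:2101.08615, 2021.

\bibitem{RTW} K.~Ramdani, M.~Tucsnak, and G.~Weiss. Recovering the initial state of an
infinite-dimensional system using observers. \emph{Automatica}, 46:1616--1625, 2010.

\bibitem{Russell} D.~L. Russell. A unified boundary controllability theory for hyperbolic and
parabolic partial differential equations. \emph{Stud. Appl. Math.}, 52:189--211, 1973.

\bibitem{SU} P.~Stefanov and G.~Uhlmann. Thermoacoustic tomography with variable sound speed.
\emph{Inverse Problems}, 25:075011, 2009.

\bibitem{SY} P.~Stefanov and Y.~Yang. Multiwave tomography in a closed domain: averaged sharp time
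reversal. \emph{Inverse Problems}, 31:065007, 2015.

\bibitem{SY2} P.~Stefanov and Y.~Yang. Multiwave tomography with reflectors: Landweber's iteration.
arXiv:1603.07045, 2016.

\bibitem{Tataru} D.~Tataru. Unique continuation for solutions to PDE's; between H\"ormander's theorem
and Holmgren's theorem. \emph{Comm. Partial Differential Equations}, 20:855--884, 1995.

\end{thebibliography}

\end{document}
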